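\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HVD}{\mathrm{HVD}}
\newcommand{\hreg}{\mathrm{hreg}}
\newcommand{\df}{d_{\mathrm f}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ot}{\widetilde O}

\begin{document}
\title{The Output-Sensitive Complexity of the\\ Hausdorff Voronoi Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hausdorff Voronoi diagram of a family of point clusters assigns each point of the plane to the cluster whose farthest point is nearest. For $n$ input points, its size $K$ ranges from constant to quadratic. The best known running times depend on the number $m$ of crossings between clusters, which can be quadratic regardless of $K$. We construct the diagram of arbitrary clusters in $O((n+n^{2/3}K^{2/3})\log^{O(1)}n)$ expected time. For clusters of bounded size we also obtain $O(n^{\varepsilon}(n+m)^{1/3}(n+K)^{2/3})$. We then show that no near-linear output-sensitive algorithm exists, unless the exponent $4/3$ for Hopcroft's point--line incidence problem can be lowered. Under the same assumption, the exponents of the first bound are optimal for all $K=O(n)$, and those of the second are optimal for $K=\Theta(n)$ and every $m$. This holds even if no cluster has more than two points. The first algorithm also constructs the farthest color Voronoi diagram.
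\end{abstract}

\section{Introduction}

Let $F$ be a family of $k$ finite point sets in the plane, called \emph{clusters}, with $n$ points altogether. The distance from a point $x$ to a cluster $C$ is $\df(x,C)=\max_{c\in C}|x-c|$, the radius of the smallest disk about $x$ that covers $C$. The \emph{Hausdorff Voronoi diagram} $\HVD(F)$ divides the plane according to the nearest cluster and the point of that cluster which realizes the distance. We write $K$ for its total number of vertices, edges and faces.

The diagram is used in VLSI design, where a circular defect breaks a connection if it covers a whole cluster of redundant contacts~\cite{P04}. Unlike an ordinary Voronoi diagram, it can have quadratic size, and it can also ignore most of its input. Cheilaris, Khramtcova, Langerman and Papadopoulou~\cite{CKLP} therefore asked for an output-sensitive construction for arbitrary clusters. We give one, and we show that its dependence on $n$ and $K$ is unlikely ever to become near-linear.

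\subsection{Previous Work}

Edelsbrunner, Guibas and Sharir~\cite{EGS} introduced the diagram and computed it in near-quadratic time as an envelope of piecewise linear functions. Its size is $O(n^2)$. The size is $O(n)$ if the convex hulls of the clusters are disjoint~\cite{EGS}. It remains $O(n)$ if the clusters are \emph{non-crossing}, meaning that the convex hull of any two of them has at most two edges joining one to the other~\cite{PL}. In general $K=O(n+m)$~\cite{P04,AP}, where $m$ is the following parameter.

\begin{definition}[\cite{AP}]\label{def:cross}
Consider a circle that encloses clusters $C$ and $P$ and passes through $c,c'\in C$ and $p\in P$. Its center is a \emph{crossing} if there is $p'\in P$ such that the segments $pp'$ and $cc'$ cross and $c,c',p,p'$ are vertices of the convex hull of $C\cup P$. The number of crossings, summed over all pairs of clusters, is denoted by $m$.
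\end{definition}

For non-crossing clusters, the algorithm of Cheilaris et al.~\cite{CKLP} takes $O(n\log n\log k)$ expected time. For arbitrary clusters, Arseneva and Papadopoulou~\cite{AP} achieve $O((m+n\log k)\log n)$ expected time, and Iacono, Khramtcova and Langerman~\cite{IKL} achieve $O((n+m)\log^3n)$ deterministically. These running times follow the upper bound $n+m$ rather than the size $K$, and the two can be far apart. For example, take pairwise crossing triangles that all contain one further cluster consisting of a single point. Then $m=\Theta(n^2)$, and the diagram has one face.

The \emph{farthest color Voronoi diagram} exchanges the roles of nearest and farthest. Its known algorithms are governed by the worst-case size $nk$~\cite{HKS} or by a count of pairwise interactions called straddles~\cite{MPSW}. Bae, Oliver and Papadopoulou~\cite{BOP} give recent size bounds for both diagrams.

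\emph{Hopcroft's problem} asks whether one of $N$ given points lies on one of $N$ given lines. Chan and Zheng~\cite{CZ} solve it in $O(N^{4/3})$ time, and the exponent is conjectured to be optimal. Erickson proved this in a restricted model~\cite{E96} and reduced the problem to a number of other geometric problems~\cite{E95}.

\subsection{Our Contribution}

We write $\Ot(\cdot)$ to suppress polylogarithmic factors.

Our first algorithm constructs the diagram of arbitrary clusters in expected time
\[
\Ot\bigl(n+n^{2/3}K^{2/3}\bigr)
\]
(Theorem~\ref{thm:main}). This is subquadratic whenever $K\le n^{2-\delta}$ for a fixed $\delta>0$, and it is $\Ot(n^{4/3})$ for every diagram of linear size. The bounds above can be quadratic on such inputs. The algorithm applies to the lower envelope of any convex piecewise linear functions of two variables, and hence also to the farthest color Voronoi diagram.

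Our second algorithm, for clusters of bounded size, takes expected time
\[
O\bigl(n^{\varepsilon}(n+m)^{1/3}(n+K)^{2/3}\bigr)
\]
for any fixed $\varepsilon>0$ (Theorem~\ref{thm:cross}). Whenever $n+K$ is polynomially smaller than $m$, this beats every algorithm that spends constant time per crossing. Neither algorithm needs to know $K$ or $m$.

Finally, we reduce Hopcroft's problem to the construction of the diagram (Theorem~\ref{thm:lower}). A polynomial improvement of the first bound for some $\sqrt n\ll K\le n$, or of the second for $K=\Theta(n)$ and some $n\ll m\le n^2$, would lower the exponent $4/3$. Conditionally, then, a diagram of linear size takes $n^{4/3\pm o(1)}$ time in the worst case. For superlinear $K$ our evidence of optimality is weaker (Remark~\ref{rem:grid}).

Several ingredients are borrowed. Tracing a map by ray shooting comes from output-sensitive hidden surface removal~\cite{dB,BHOSK}. There, Agarwal and Matou\v sek~\cite{AM} obtained $O(n^{1+\varepsilon}+n^{2/3+\varepsilon}K^{2/3})$ for disjoint triangles, and our first algorithm adapts this scheme to intersecting convex surfaces. The second algorithm is in the spirit of intersection-sensitive cuttings~\cite{BS}. Its new ingredient is a dichotomy: a triangle can be subdivided with only polylogarithmic growth of the input, unless many pairs of its clusters cross inside it. The lower bound covers the plane except for small holes, an idea that goes back to Gajentaan and Overmars~\cite{GO}. Here the cover must be realized by clusters whose entire diagram has linear size.

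Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:trace} gives the tracing algorithm, Section~\ref{sec:shoot} its data structure, and Section~\ref{sec:split} the subdivision. Both upper bounds are derived in Section~\ref{sec:analysis}. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{CKLP}, we assume that clusters share no points and that no four points are cocircular. Associate with a point $c$ the plane $h_c(x)=|c|^2-2c\cdot x$, and put
\[
f_C=\max_{c\in C}h_c,\qquad E=\min_{C\in F}f_C .
\]
Since $f_C(x)=\df(x,C)^2-|x|^2$, the diagram is the projection of the graph of $E$. We identify a cluster with its set of planes. The \emph{facet} of $h\in C$ is the convex polygon $\{x:h(x)=f_C(x)\}$. The facet boundaries form the \emph{skeleton} $\T(C)$, which is the farthest-point Voronoi diagram of $C$. All skeletons can be computed in $O(n\log n)$ time.

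A plane $h\in C$ is \emph{active} at $x$ if $h(x)=f_C(x)=E(x)$. One plane is active on a face of the diagram, two on an edge, and three at a vertex. Near a vertex, $E$ is determined by the three active planes. Thus a vertex has degree three, and the directions of its edges can be found in constant time. The region $\hreg(c)$ is the set where $h_c$ is the only active plane.

Sections~\ref{sec:trace} and~\ref{sec:shoot} use only that the planes are distinct and nonvertical, that no three share a line, and that no four share a point. We call any family of sets of such planes an \emph{envelope instance}. The farthest color Voronoi diagram is the instance with planes $-h_c$.

We work in the real RAM. We replace the plane by a triangle $\Delta_0$ of symbolically large size, which contains every vertex and meets every edge. The diagram \emph{in} a triangle $\Delta$ means its restriction to the interior of $\Delta$. By moving the sides inward infinitesimally, we may assume that no vertex lies on a side and no edge passes through a corner. We use only $O(1)$ symbolic parameters, in expressions of bounded degree, so comparisons take constant time.

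The next two properties of the Hausdorff diagram are essentially known~\cite{P04,PL}. We include their short proofs.

\begin{property}\label{prop:star}
Let $c\in C$. If $|C|=1$, then $\hreg(c)$ is connected. Otherwise every face of $\hreg(c)$ is bounded by a diagram edge contained in $\T(C)$.
\end{property}

\begin{proof}
Move from a generic point of $\hreg(c)$ straight towards $c$. While we stay in the facet of $h_c$, the distance to $C$ decreases at unit speed, and no other distance decreases faster. So $C$ remains the unique nearest cluster. If $|C|=1$ we reach $c$, and otherwise we first reach an edge of $\T(C)$.
\end{proof}

\begin{property}\label{prop:split}
Let $e$ be an edge of $\T(C)$ and let $P\ne C$. The set $\{x\in e:f_P(x)\le f_C(x)\}$ is an interval. If it is nonempty and has two endpoints in the relative interior of $e$, then these endpoints are crossings.
\end{property}

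\begin{proof}
Let $e$ bisect $c,c'\in C$, and let $D_x$ be the disk about $x\in e$ with $c,c'$ on its boundary. The set in question is $\{x\in e:P\subset D_x\}$. As $x$ moves along $e$, the disk grows on one side of the line $cc'$ and shrinks on the other. Hence the set is an interval, and its two ends are caused by points $p,p'\in P$ on opposite sides of this line. The segment $pp'$ lies in a disk with chord $cc'$, so it crosses $cc'$. Each of the four points lies on a circle enclosing $C\cup P$, so it is a vertex of the convex hull.
\end{proof}

\section{An Output-Sensitive Algorithm}\label{sec:trace}

Fix an envelope instance with $n$ planes and a triangle $\Delta$. Let $K$ be the size of the diagram in $\Delta$, and clip all facets to $\Delta$. For $u\in\R^3$ let $\bar u$ be its projection. Call $u$ \emph{free} if it lies on or below the graph of $E$. A cluster $P$ \emph{blocks} a segment if some point of the segment lies strictly above the graph of $f_P$.

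\begin{definition}[Shooting query]
Given a nonvertical segment $uv$ over $\Delta$ with $u$ free, return its longest free initial part $uw$. If $w\ne v$, also return a cluster that blocks the segment immediately after $w$.
\end{definition}

\begin{lemma}\label{lem:edge}
Suppose we are given a point in the closure of a diagram edge, the two planes active on the edge, and a direction along it. One shooting query and $O(\log n)$ further time suffice to find the endpoint in that direction and the planes active there.
\end{lemma}

\begin{proof}
Let the planes be $h\in C$ and $h'\in C'$, where possibly $C=C'$. Lift the given point to $u\in h\cap h'$. Follow this line to the last point $v$ whose projection lies in the facets of both $h$ and $h'$. Binary search in these two convex polygons finds $v$. Let $uw$ be the answer to the query $uv$. It is free and lies on the graphs of $f_C$ and $f_{C'}$, so $h$ and $h'$ are active along it.

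Suppose a third plane $g$ were active at an interior point of $uw$. It meets $h\cap h'$ transversally. If $g\in C\cup C'$, the segment leaves one of the two facets on one side of this point. If $g$ belongs to a third cluster $P$, then $f_P=g$ near the point, and $P$ blocks $uw$. Both are impossible. At $w$ we have reached $\partial\Delta$, a neighboring facet, or the graph of the returned cluster. In the last case, point location in that cluster's skeleton gives the third plane.
\end{proof}

A graph search based on Lemma~\ref{lem:edge} traces a connected component of the diagram with $O(1)$ queries per edge. It remains to find all components.

\paragraph{The boundary.}
Along each side of $\Delta$, the function $E$ is the lower envelope of $O(n)$ segments, which we compute in $\Ot(n)$ time~\cite{SA}. We trace all components that reach $\partial\Delta$.

\paragraph{Holes.}
Let $G$ consist of $\partial\Delta$ and the components traced so far. We maintain the invariant that every component enclosing a component of $G$ is also in $G$. Each face $Z$ of $G$ is then a face of the diagram with some of its holes filled in. Let $h_Z$ be the plane of that face, and define the provisional envelope $E_G$ to be $h_Z$ on the closure of $Z$.

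The facet of $h_Z$ is convex and contains the outer boundary of $Z$, so it contains $Z$. Hence $E\le E_G$. Moreover, $E_G$ does not increase when a hole of $Z$ is traced. Indeed, the plane of a new face equals $E\le h_Z$ on the outer boundary of that face, and so it is at most $h_Z$ on the convex hull of this boundary.

We process in turn every vertex $v$ of every graph $f_C$ over $\Delta$. While $v$ lies strictly below the graph of $E_G$, we do the following.
\begin{enumerate}
\item Let $Z$ be the face of $G$ containing $\bar v$. Move from $\bar v$ in a fixed direction to the first point $y$ of $G$. The direction is perturbed symbolically so that we meet no other vertex.
\item Lift the segment from $y$ to $\bar v$ to the plane $h_Z$, and shoot along it.
\item Trace the component containing the projection of the point where the query stops.
\end{enumerate}
The lifted segment initially runs on the graph of $E$, and it ends above it because $E(\bar v)<h_Z(\bar v)$. So the query stops on the boundary of an untraced hole, and the invariant is preserved. Evaluating $E_G$ and finding $y$ are planar ray-shooting queries in a fixed direction among the edges of $G$. Under insertions, these take polylogarithmic amortized time by the logarithmic method~\cite{BSaxe}.

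\begin{lemma}\label{lem:trace}
The algorithm constructs the diagram in $\Delta$ with $O(K)$ shooting queries and $\Ot(n+K)$ further time. The sequence of queries depends only on the input.
\end{lemma}

\begin{proof}
Each execution of the loop discovers a new component, which gives the bounds. Each query that we ask has a unique answer, which gives the last assertion.

Since $E_G$ never increases, at termination no vertex of any $f_C$ lies strictly below $E_G$. Suppose that a face $Z$ still has an untraced hole $H$. Then $E=h_Z$ on $\partial H$, and $f_P<h_Z$ somewhere in $H$ for some cluster $P$. The convex set $\{f_P<h_Z\}$ avoids $\partial H$, so it lies in $H$ and is bounded. Therefore $f_P-h_Z$ attains its negative minimum at a vertex of $f_P$ over $H$. This vertex is strictly below $E_G$, a contradiction.
\end{proof}

\section{Answering Shooting Queries}\label{sec:shoot}

We use three known results on range searching.
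\begin{itemize}
\item[(A)] \emph{Hierarchical cuttings}~\cite{Ch93}. There is a constant $\rho>1$ with the following property. Given $N$ lines and $1\le r\le N$, one can compute in $O(Nr)$ time partitions $\Xi_0=\{\R^2\},\Xi_1,\dots,\Xi_{\lceil\log_\rho r\rceil}$ of the plane, together with the lines crossing each cell. The partition $\Xi_i$ has $O(\rho^{2i})$ relatively open simplicial cells, each crossed by at most $N/\rho^i$ lines. Each cell of $\Xi_i$ is the union of $O(1)$ cells of $\Xi_{i+1}$.
\item[(B)] \emph{Partition trees}~\cite{C12}. Given $N$ points in the plane, one can form canonical subsets of total size $\Ot(N)$ in $\Ot(N)$ expected time. The points in a query halfplane are then reported as a disjoint union of canonical subsets $S_i$. Both the query time and $\sum_i|S_i|^{1/2}$ are $\Ot(\sqrt N)$ in expectation.
\item[(C)] \emph{Halfspace emptiness}~\cite{M92,MS}; see also~\cite{C96}. For $N\le M\le N^2$, a set of $N$ points in $\R^5$ can be preprocessed in $\Ot(M)$ time so that emptiness of a query halfspace is decided in $\Ot(N/\sqrt M)$ time.
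\end{itemize}

\begin{lemma}\label{lem:multi}
Let $j$ be a constant and $t\ge1$. Each of $N$ objects carries vectors $a_0\in\R^6$ and $a_1,\dots,a_j\in\R^3$. A query $(y_0,\dots,y_j)$ asks whether some object satisfies
\[
a_0\cdot y_0>0\qquad\text{and}\qquad a_i\cdot y_i\ge0\quad(1\le i\le j).
\]
After $\Ot(N+N^2/t)$ expected preprocessing time, a query takes $\Ot(\sqrt{\min(N,t)})$ expected time.
\end{lemma}

\begin{proof}
A nonzero vector in $\R^d$ can be scaled by a positive factor into one of the $2d$ hyperplanes on which some coordinate is $\pm1$. If we split the objects accordingly, a condition becomes a halfspace range in $\R^{d-1}$. If we instead build one structure for each of the $2d$ kinds of query, it becomes membership of a query point in a halfspace belonging to the object. Zero vectors are trivial.

We use induction on $j$. The case $j=0$ is (C) with $M=\max(N,N^2/t)$. Let $j\ge1$. If $N\le t$, apply (B) to condition $j$, and build the structure for $j-1$ on every canonical subset. This takes $\Ot(N)$ time, and a query takes $\Ot(\sqrt N)$.

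If $N>t$, apply (A) with $r=N/t$ to the lines bounding the halfplanes of condition $j$. For each cell of $\Xi_i$, $i\ge1$, take the objects whose line crosses the parent cell and whose halfplane contains the cell. Build the structure for $j-1$ on them. As $\rho^i=O(N/t)$, level $i$ costs
\[
O(\rho^{2i})\cdot\Ot\Bigl(\frac N{\rho^i}+\frac{N^2}{\rho^{2i}t}\Bigr)=\Ot(N^2/t).
\]
Each of the $O(N^2/t^2)$ cells of the last level is crossed by at most $t$ lines. For these objects we use the structure of the preceding paragraph, at total cost $\Ot(N^2/t)$. A query descends through the cells containing its point and consults $O(\log N)$ structures, each in $\Ot(\sqrt t)$ time.
\end{proof}

\begin{lemma}\label{lem:shoot}
For $1\le t\le n$, after $\Ot(n^2/t)$ expected preprocessing time, any fixed shooting query is answered in $\Ot(\sqrt t)$ expected time.
\end{lemma}

\begin{proof}
We first decide whether some cluster of a given subfamily blocks $uv$. Triangulate the graphs of its functions over $\Delta$, and consider one triangle $T$. The points of $uv$ that project into the projection of $T$ form a closed segment, on which the height above $T$ is affine. If this height is positive somewhere, it is positive at an end of the segment. That end is not $u$, since $u$ is free. Hence $uv$ is blocked if and only if
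\begin{itemize}
\item[(i)] $v$ lies strictly above a triangle, or
\item[(ii)] $uv$ passes strictly above a triangle edge $pq$ whose projection meets $\bar u\bar v$ and is not parallel to it.
\end{itemize}
Condition (i) has the form required by Lemma~\ref{lem:multi}, with $j=3$. For (ii), store every edge in both orientations, and let $[\cdot,\cdot,\cdot]$ denote the planar orientation determinant. Then (ii) says that some stored edge satisfies
\[
[\bar u,\bar v,\bar p]\le0\le[\bar u,\bar v,\bar q],\qquad
[\bar p,\bar q,\bar v]\le0\le[\bar p,\bar q,\bar u],
\]
\[
\det(v-u,\,q-p,\,u-p)=(q-p)\cdot(u\times v)+(p\times q)\cdot(v-u)>0 .
\]
To see this, suppose that the four planar inequalities hold. If the projections are parallel, they are collinear and the determinant vanishes. Otherwise they meet, and the determinant is a positive multiple of the height of $uv$ above $pq$ at the common point. The determinant is the usual product of Pl\"ucker vectors in $\R^6$~\cite{CEGSS}, and each planar inequality involves a product of vectors in $\R^3$. So Lemma~\ref{lem:multi} applies with $j=4$.

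To find the first obstruction we use a random order, as in~\cite{C99}. Put the clusters in random order at the leaves of a balanced binary tree, and build the above test for the subfamily at each node. Each level costs $\Ot(n+n^2/t)$. While the current segment is blocked, use $O(\log n)$ tests to find the leftmost cluster $P$ that blocks it. Then cut the segment where it enters the convex polyhedron above $f_P$, which takes $O(\log n)$ time~\cite{DK}. A cluster is found only if the original segment enters it strictly earlier than it enters any cluster to its left. For the $i$th cluster this has probability at most $1/i$. The expected number of rounds is therefore $O(\log n)$.
\end{proof}

\section{Subdividing Where Crossings Are Rare}\label{sec:split}

In this section $F$ consists of point clusters with $O(1)$ points each. We begin with a local form of the linear size bound for non-crossing clusters.

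\begin{lemma}\label{lem:local}
Let $R$ be a family of at most $r$ clusters, $r\ge2$, and let $\Delta$ be a triangle.
\begin{itemize}
\item[(a)] The diagram of $R$ in $\Delta$ has $O(r\log r)$ edges that reach $\partial\Delta$.
\item[(b)] If no crossing of $R$ lies in the interior of $\Delta$, then this diagram has size $O(r\log r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because the lower envelope of $O(r)$ segments has $O(r\alpha(r))$ breakpoints~\cite{SA}.

For (b), let $e$ be the part of an edge of $\T(C)$ inside $\Delta$. By Property~\ref{prop:split}, the interval of $e$ on which another cluster is at least as near as $C$ is empty or reaches an end of $e$. Hence at most one diagram edge lies on $e$, and only $O(r)$ diagram edges lie on skeletons. A face that does not reach $\partial\Delta$ is an entire face of $\HVD(R)$. By Property~\ref{prop:star}, there are $O(r)$ such faces. By (a), there are $O(r\log r)$ other faces. All interior vertices have degree three, so Euler's formula completes the proof.
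\end{proof}

Fix a small constant $\delta>0$, and let $r=\lceil n^\delta\rceil$. Let $c_0$ be a sufficiently large constant. We build a tree of pairs $(\Delta,S)$, where $\Delta$ is a triangle and $S\subseteq F$ satisfies $\min_{C\in S}f_C=E$ on $\Delta$. The root is $(\Delta_0,F)$. A node with $|S|\le r$ is a \emph{small leaf}. At any other node we make up to $\lceil4\log_2n\rceil$ independent trials of the following kind.
\begin{enumerate}
\item Form $R$ by drawing $r$ clusters from $S$, uniformly and independently. Compute the diagram of $R$ in $\Delta$ and triangulate it.
\item For each triangle $\Delta'$, let $h\in C$ be the plane of the face containing it. Set
\[
S'=\{C\}\cup\{P\in S: f_P<h\text{ somewhere in }\Delta'\}.
\]
\item The trial succeeds if there are at most $c_0r\log r$ triangles and each set $S'$ has at most $c_0(|S|/r)\log r$ members.
\end{enumerate}
The pairs $(\Delta',S')$ of the first successful trial become the children. They satisfy the invariant, since a cluster outside $S'$ is nowhere below $f_C$ on $\Delta'$. If all trials fail, the node is a \emph{dense leaf}.

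Let $m_\Delta$ be the number of crossings of $F$ in the interior of $\Delta$.

\begin{lemma}\label{lem:tree}
The sum of $|S|$ over all nodes is $\Ot(n)$, and the tree is built in $\Ot(nr^{O(1)})$ time. With probability $1-O(n^{-2})$, every dense leaf satisfies $|S|^2\le4r^2m_\Delta$.
\end{lemma}

\begin{proof}
The sets shrink by a factor $\Omega(r/\log r)$ per level, so the depth is $O(1/\delta)$. Their total size grows by a factor $O(\log^2r)$ per level. This proves the first claim. The second follows because a trial takes $O(r^{O(1)}|S|)$ time.

Consider a node with $|S|^2>4r^2m_\Delta$. Two given draws have a crossing inside $\Delta$ with probability at most $2m_\Delta/|S|^2$. Thus $R$ has such a crossing with probability at most $r^2m_\Delta/|S|^2<1/4$. If it has none, Lemma~\ref{lem:local}(b) gives the required bound on the number of triangles.

The condition ``$f_P<h$ somewhere in $\Delta'$'' is semialgebraic of constant complexity in $P$, $h$ and $\Delta'$. It therefore defines ranges of bounded VC-dimension on $S$. The ranges used in Step~2 contain no member of $R$. By the $\varepsilon$-net theorem~\cite{HW}, with probability at least $3/4$ every range that misses $R$ has size $O((|S|/r)\log r)$.

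Each trial at this node thus succeeds with probability at least $1/2$, and the node becomes a dense leaf with probability at most $n^{-4}$. There are only $\Ot(n)$ nodes.
\end{proof}

\section{Complexity Analysis}\label{sec:analysis}

\begin{theorem}\label{thm:main}
The diagram of an envelope instance with $n$ planes, in a given triangle, can be constructed in $\Ot(n+n^{2/3}K^{2/3})$ expected time, where $K$ is its size. In particular, this holds for the Hausdorff Voronoi diagram and the farthest color Voronoi diagram of arbitrary clusters.
\end{theorem}

\begin{proof}
Run the algorithm of Lemma~\ref{lem:trace} in phases of $Q=1,2,4,\dots$ queries. At the start of a phase, rebuild the structure of Lemma~\ref{lem:shoot}, taking for $t$ the number in $[1,n]$ closest to $(n^2/Q)^{2/3}$. The phase costs
\[
\Ot\bigl(n^2/t+Q\sqrt t\,\bigr)=\Ot\bigl(n+(nQ)^{2/3}+Q\bigr).
\]
The last phase has $Q=O(K)$. An envelope of $O(n)$ triangles has size $O(n^2\alpha(n))$~\cite{SA}, so $K=\Ot((nK)^{2/3})$.
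\end{proof}

\begin{theorem}\label{thm:cross}
For clusters of bounded size and any fixed $\varepsilon>0$, the Hausdorff Voronoi diagram can be constructed in $O(n^\varepsilon(n+m)^{1/3}(n+K)^{2/3})$ expected time.
\end{theorem}

\begin{proof}
Build the tree of Section~\ref{sec:split} and apply Theorem~\ref{thm:main} to every leaf $(\Delta,S)$. Let $s_\Delta=|S|$, and let $K_\Delta$ be the number of vertices of $\HVD(F)$ in the interior of $\Delta$. The diagrams of $S$ and $F$ agree in $\Delta$. By Lemma~\ref{lem:local}(a), they have size $\Ot(s_\Delta+K_\Delta)$ there.

No leaf costs more than $\Ot(s_\Delta^2)$. Hence the small leaves cost $\Ot(nr)$ in total, and the exceptional event of Lemma~\ref{lem:tree} contributes $\Ot(1)$ to the expectation. The leaf triangles have disjoint interiors, so $\sum m_\Delta\le m$ and $\sum K_\Delta\le K$. Outside the exceptional event, the dense leaves cost, up to polylogarithmic factors,
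\begin{align*}
\sum_\Delta s_\Delta^{2/3}(s_\Delta+K_\Delta)^{2/3}
&\le(2r)^{2/3}\sum_\Delta m_\Delta^{1/3}(s_\Delta+K_\Delta)^{2/3}\\
&\le(2r)^{2/3}\,m^{1/3}\bigl(\Ot(n)+K\bigr)^{2/3},
\end{align*}
by H\"older's inequality.

The leaf diagrams tile $\Delta_0$ with polygons of total size $\Ot(n+K)$, each labeled by its active plane. Sort their sides by supporting line and along each line. The edges of $\HVD(F)$ are the maximal segments with a fixed pair of distinct labels on their two sides. So the diagram is assembled in $\Ot(n+K)$ time, which is within the bound because $K=O(n+m)$. Finally, take $\delta$ to be a sufficiently small multiple of $\varepsilon$.
\end{proof}

\section{A Reduction from Hopcroft's Problem}\label{sec:lower}

Red clusters will encode the points, as small peaks of an envelope of linear size. Each line will become a blue cluster, whose graph is a valley that appears in the diagram only if it cuts through a peak.

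We consider instances whose points have integer coordinates and whose lines have integer coefficients, all of $O(\log N)$ bits. Let the points be $p_i=(\alpha_i,\beta_i)$, $1\le i\le a$. After an integer linear change of coordinates, $\alpha_1<\dots<\alpha_a$. Choose a sufficiently large integer $U=N^{O(1)}$ such that:
\begin{itemize}
\item $3a+1\le U$, and $|\alpha_i|,|\beta_i|\le U$ for all $i$;
\item every line passes within distance $U$ of the origin;
\item a point and a line that are not incident have distance at least $1/U$.
\end{itemize}

\subsection{Ideal functions}

Let $\tau=U^{-4}$, $\sigma=U^{-6}$, $\alpha_0=-4U$ and $\alpha_{a+1}=4U$. The \emph{red} functions of $x=(x_1,x_2)$ are
\begin{align*}
\text{strips:}\quad&\max(\alpha_i-x_1,\;x_1-\alpha_{i+1})+\sigma &&(0\le i\le a),\\
\text{wedges:}\quad&|x_1-\alpha_i|\pm\tau(x_2-\beta_i)+\sigma &&(1\le i\le a),\\
\text{guards:}\quad&2U\pm x_1,\qquad 2U\pm x_2 .
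\end{align*}
Each line $\ell$ gives the \emph{blue} function $\operatorname{dist}(x,\ell)+\sigma/2$. Let $E_{\rm r}$ and $E_{\rm b}$ be the minima of the red and of the blue functions.

\begin{lemma}\label{lem:ideal}
\begin{itemize}
\item[(a)] If $p_j$ lies on a line, then $E_{\rm b}(p_j)=E_{\rm r}(p_j)-\sigma/2$.
\item[(b)] If there is no incidence, then $E_{\rm b}(x)\ge E_{\rm r}(x)+\sigma/2$ whenever $\|x\|_\infty\le3U$.
\item[(c)] If $\|x\|_\infty\ge3U$, then $E_{\rm b}(x)\ge E_{\rm r}(x)+\|x\|_\infty/3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At $p_j$, every strip and every guard is at least $\sigma$. The two wedges of $p_j$ equal $\sigma$, and the other wedges are at least $1-2U\tau+\sigma$. So $E_{\rm r}(p_j)=\sigma$, while $E_{\rm b}(p_j)=\sigma/2$.

(b) If $E_{\rm r}(x)\le0$, there is nothing to prove. Otherwise, the strip whose interval contains $x_1$ shows that $E_{\rm r}(x)\le\sigma$ and that $|x_1-\alpha_i|<\sigma$ for some $1\le i\le a$. Both wedges of $p_i$ are positive at $x$, so $|x_2-\beta_i|<2\sigma/\tau$. Thus $|x-p_i|\le3U^{-2}$, and $E_{\rm b}(x)\ge U^{-1}-3U^{-2}\ge2\sigma$.

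(c) Some guard equals $2U-\|x\|_\infty\le-\|x\|_\infty/3$, and $E_{\rm b}\ge0$.
\end{proof}

\subsection{Realization by clusters}

\begin{lemma}\label{lem:real}
Suppose we are given $g$ instances, each with at most $a$ points and with $b$ lines, where $1\le a\le b$ and $gb\le N^{O(1)}$. In $\Ot(gb)$ time we can construct red and blue clusters of at most two points each, with integer coordinates of $O(\log N)$ bits, such that $n=\Theta(gb)$ and $m=O(gb^2)$. They are in general position with probability $1-O(1/n)$, and then the following holds.
\begin{itemize}
\item If no instance has an incidence, then all blue regions are empty and $K=O(ga)$.
\item Otherwise some blue region is nonempty.
\end{itemize}
\end{lemma}

\begin{proof}
First let $g=1$. Each ideal function is the maximum of at most two affine functions $\lambda-w\cdot x$ with $|\lambda|=O(U)$. We choose a unit vector $u$ close to each $w$. For guards and blue functions, $u=w$. Number the strips and wedges by $j=1,\dots,3a+1$. The $j$th of them has $w=(\pm1,\theta)$ with $\theta\in\{0,\tau,-\tau\}$, and we set
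\[
\theta_j=\theta+jU^{-9},\qquad u=\Bigl(\pm\sqrt{1-\theta_j^2},\ \theta_j\Bigr).
\]
In all cases $|u-w|=O(U^{-8})$.

Let $L=U^{12}$. Represent $\lambda-w\cdot x$ by any point $c$ within distance $U^{-8}$ of $(L+\lambda)u$. Then, on the entire plane,
\begin{equation}\label{eq:approx}
\frac{h_c(x)-L^2}{2L}=\frac{|c|^2-L^2}{2L}-\frac cL\cdot x
=\lambda-w\cdot x+O\bigl(U^{-8}(1+|x|)\bigr).
\end{equation}
The points that represent one ideal function form one cluster. For $\|x\|_\infty\le3U$, the error in~\eqref{eq:approx} is $O(U^{-7})$ and hence less than $\sigma/8$. Elsewhere it is less than $\|x\|_\infty/12$. So the comparisons in Lemma~\ref{lem:ideal} keep their signs. If there is an incidence, a blue cluster is nearest in a neighborhood of the incident point. If there is none, every point of the plane is strictly nearer to some red cluster than to any blue one, and the diagram is that of the red clusters.

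Both points of the $j$th strip or wedge have second coordinate $L\theta_j+O(1)$. The numbers $L\theta_j$ differ from one another, from $0$, and from $\pm L$ by at least $U^3$. The guards are single points whose second coordinates are within $O(U)$ of $0$ or $\pm L$. Hence the red clusters have pairwise disjoint convex hulls, and their diagram has size $O(a)$~\cite{EGS,PL}.

For general $g$, use a common $U$ and translate the $i$th construction by $(10Li,0)$. Each construction lies within $2L$ of its own origin. So there are no crossings between different constructions, and all red hulls remain disjoint. Adding clusters cannot create a blue region. Nor is one lost at an incident point: its own clusters are within distance $2L$, and all others are farther than $7L$.

Finally, choose each point $c$ at random from an $n^5\times n^5$ block of a common fine grid, inside its permitted disk. Cocircularity of four points is the vanishing of a nonzero polynomial of degree four. It has probability $O(n^{-5})$ for each quadruple, by the Schwartz--Zippel lemma. Coincident points and collinear triples are handled in the same way. Scaling makes all coordinates integers of $O(\log N)$ bits.
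\end{proof}

\subsection{The lower bounds}

\begin{theorem}\label{thm:lower}
Suppose that an algorithm constructs the Hausdorff Voronoi diagram of clusters with at most two points each. Suppose also that, for some $\delta>0$, one of the following holds.
\begin{itemize}
\item[(i)] For some fixed $\kappa\in(1/2,1]$, its expected time is $O(n^{2(1+\kappa)/3-\delta})$ on inputs with $K=O(n^\kappa)$.
\item[(ii)] For some fixed $\gamma\in(0,1]$, its expected time is $O(n^{1+\gamma/3-\delta})$ on inputs with $K=O(n)$ and $m=O(n^{1+\gamma})$.
\end{itemize}
Then, for some $\delta'>0$, Hopcroft's problem on $O(\log N)$-bit integers can be solved with high probability in $O(N^{4/3-\delta'})$ time.
\end{theorem}

For $\delta=0$, the exponents in (i) and (ii) are those of Theorems~\ref{thm:main} and~\ref{thm:cross}.

\begin{proof}
Run the algorithm on the clusters of Lemma~\ref{lem:real}, and stop it after ten times the bound that applies when there is no incidence. Answer ``no incidence'' exactly if it finishes and shows no blue region. By Markov's inequality, the error probability is at most $1/10+O(1/n)$. A majority vote over $O(\log N)$ independent runs makes it polynomially small.

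We combine this with the standard self-reduction by cuttings~\cite[Section~2]{CZ}. For $q\le\min(\sqrt a,b)$, it reduces an instance with $a$ points and $b$ lines, in $\Ot(a+bq)$ time, to $O(q^2)$ subinstances with $O(a/q^2)$ points and $O(b/q)$ lines each. These are subsets of the input, so bit lengths do not grow. We pad by repeating lines or subinstances where necessary.

For (i), take $q=N^{(1-\kappa)/(2-\kappa)}$. Each subinstance has $b=\Theta(N/q)$ lines and $O(N/q^2)=O(b^\kappa)$ points. Apply Lemma~\ref{lem:real} to each of them with $g=1$. The total time is
\[
\Ot\bigl(Nq+q^2b^{2(1+\kappa)/3-\delta}\bigr)=\Ot\bigl(Nq+N^{4/3}b^{-\delta}\bigr).
\]

For (ii), take $q=N^{(1-\gamma)/(3+\gamma)}$. Apply the self-reduction once as stated and once in the dual plane. In $\Ot(Nq)$ time this gives $g=\Theta(q^4)$ subinstances, each with $O(b)$ points and lines, where $b=N/q^3$. Apply Lemma~\ref{lem:real} to all of them together. Then $n=\Theta(Nq)$, $b=\Theta(n^\gamma)$ and $m=O(nb)=O(n^{1+\gamma})$. The total time is
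\[
\Ot\bigl(Nq+n^{1-\delta}b^{1/3}\bigr)=\Ot\bigl(Nq+N^{4/3}n^{-\delta}\bigr).
\]

In both cases $q$ is a power of $N$ with exponent less than $1/3$, which proves the theorem.
\end{proof}

\begin{remark}\label{rem:grid}
If the points form a Cartesian product $A\times B$ with $|A|=|B|=a\le b$, replace the wedges by the strips of $B$ in the $x_2$-direction. For $\|x\|_\infty\le3U$, the function $E_{\rm r}$ is still at most $\sigma$. It equals $\sigma$ on $A\times B$, and it is positive only within $2\sigma$ of $A\times B$. So Lemma~\ref{lem:ideal} holds, and so does~\eqref{eq:approx} with $u=w$. There are now $O(a)$ red clusters, and their diagram has size $O(a^2)$. Consequently, a polynomial improvement of Theorem~\ref{thm:main} for $K=n^\kappa$, $1<\kappa<2$, would detect an incidence between $n$ lines and a $\sqrt K\times\sqrt K$ product polynomially faster than the general bound $(nK)^{2/3}$.
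\end{remark}

\section{Discussion and Open Problems}\label{sec:disc}

The Hausdorff Voronoi diagram of arbitrary clusters can be built in time that depends on its actual size. If the exponent of Hopcroft's problem is $4/3$, then crossings that leave no trace in the diagram still have a cost. For clusters of bounded size and a diagram of linear size, the time per input point is the cube root of $1+m/n$, up to factors $n^{o(1)}$.

Two questions remain. First, Theorem~\ref{thm:cross} is proved only for clusters of bounded size. A large cluster may have many facets that each pass through many triangles of the subdivision, and we do not know whether the same bound holds in that case. Second, for superlinear $K$, Theorem~\ref{thm:lower} and the output size together give only $n^{4/3-o(1)}+K$. To match Theorem~\ref{thm:main} there, Remark~\ref{rem:grid} needs the separate assumption that Cartesian products are no easier than general point sets. It would be interesting to remove this assumption.

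\begin{thebibliography}{99}\small

\bibitem{AM} P.~K. Agarwal and J.~Matou\v sek. Ray shooting and parametric search. \emph{SIAM J. Comput.} 22, 1993.

\bibitem{AP} E.~Arseneva and E.~Papadopoulou. Randomized incremental construction for the Hausdorff Voronoi diagram revisited and extended. \emph{J. Comb. Optim.} 37, 2019. arXiv:1612.01335.

\bibitem{BOP} S.~W. Bae, N.~Oliver and E.~Papadopoulou. Higher-order color Voronoi diagrams and the colorful Clarkson--Shor framework. \emph{Proc. SoCG}, 2025. arXiv:2504.06960.

\bibitem{BSaxe} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms} 1, 1980.

\bibitem{dB} M.~de Berg. \emph{Ray Shooting, Depth Orders and Hidden Surface Removal}. LNCS 703, Springer, 1993.

\bibitem{BHOSK} M.~de Berg, D.~Halperin, M.~Overmars, J.~Snoeyink and M.~van Kreveld. Efficient ray shooting and hidden surface removal. \emph{Algorithmica} 12, 1994.

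\bibitem{BS} M.~de Berg and O.~Schwarzkopf. Cuttings and applications. \emph{Int. J. Comput. Geom. Appl.} 5, 1995.

\bibitem{C96} T.~M. Chan. Output-sensitive results on convex hulls, extreme points, and related problems. \emph{Discrete Comput. Geom.} 16, 1996.

\bibitem{C99} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput. Geom.} 22, 1999.

\bibitem{C12} T.~M. Chan. Optimal partition trees. \emph{Discrete Comput. Geom.} 47, 2012.

\bibitem{CZ} T.~M. Chan and D.~W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. \emph{Proc. SODA}, 2022. arXiv:2111.03744.

\bibitem{Ch93} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{CEGSS} B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas, M.~Sharir and J.~Stolfi. Lines in space: Combinatorics and algorithms. \emph{Algorithmica} 15, 1996.

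\bibitem{CKLP} P.~Cheilaris, E.~Khramtcova, S.~Langerman and E.~Papadopoulou. A randomized incremental algorithm for the Hausdorff Voronoi diagram of non-crossing clusters. \emph{Algorithmica} 76, 2016. arXiv:1312.3904.

\bibitem{DK} D.~P. Dobkin and D.~G. Kirkpatrick. Determining the separation of preprocessed polyhedra: A unified approach. \emph{Proc. ICALP}, 1990.

\bibitem{EGS} H.~Edelsbrunner, L.~J. Guibas and M.~Sharir. The upper envelope of piecewise linear functions: Algorithms and applications. \emph{Discrete Comput. Geom.} 4, 1989.

\bibitem{E95} J.~Erickson. On the relative complexities of some geometric problems. \emph{Proc. CCCG}, 1995.

\bibitem{E96} J.~Erickson. New lower bounds for Hopcroft's problem. \emph{Discrete Comput. Geom.} 16, 1996.

\bibitem{GO} A.~Gajentaan and M.~H. Overmars. On a class of $O(n^2)$ problems in computational geometry. \emph{Comput. Geom.} 5, 1995.

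\bibitem{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.

\bibitem{HKS} D.~P. Huttenlocher, K.~Kedem and M.~Sharir. The upper envelope of Voronoi surfaces and its applications. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{IKL} J.~Iacono, E.~Khramtcova and S.~Langerman. Searching edges in the overlap of two plane graphs. \emph{Proc. WADS}, 2017. arXiv:1701.02229.

\bibitem{MPSW} I.~Mantas, E.~Papadopoulou, R.~I. Silveira and Z.~Wang. The farthest color Voronoi diagram in the plane. \emph{Algorithmica}, 2025.

\bibitem{M92} J.~Matou\v sek. Reporting points in halfspaces. \emph{Comput. Geom.} 2, 1992.

\bibitem{MS} J.~Matou\v sek and O.~Schwarzkopf. On ray shooting in convex polytopes. \emph{Discrete Comput. Geom.} 10, 1993.

\bibitem{P04} E.~Papadopoulou. The Hausdorff Voronoi diagram of point clusters in the plane. \emph{Algorithmica} 40, 2004.

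\bibitem{PL} E.~Papadopoulou and D.~T. Lee. The Hausdorff Voronoi diagram of polygonal objects: A divide and conquer approach. \emph{Int. J. Comput. Geom. Appl.} 14, 2004.

\bibitem{SA} M.~Sharir and P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

\end{thebibliography}
\end{document}
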